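\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\overline{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Nef divisors on blow-ups along linear spans]{Nef divisors on blow-ups of $\PP^d$ along linear spans\\ (with applications to the F-conjecture for Hassett spaces)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nef cone of the iterated blow-up of $\PP^d$ along the spans of at most $q$ points of a finite set, under a density condition on the set whose constant is optimal for every $q$. We deduce the F-conjecture, in every characteristic, for the first quarter of Kapranov's construction of $\M_{0,n}$ and for a positive proportion of the log canonical models of $\M_{0,n}$.
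\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kapranov \cite{Kap} constructed $\M_{0,n+1}$ from $n$ general points of $\PP^{n-2}$ by blowing up the points, then the lines joining them, then the planes, and so on. The F-conjecture \cite{GKM} predicts that a divisor on the resulting variety is nef as soon as it is \emph{F-nef}, that is, non-negative on the one-dimensional boundary strata. This is true for at most eight marked points \cite{KM,FM}. In general it has recently been disproved \cite{Ale1,Ale2}.

\begin{theorem}[Alexeev]\label{T:Alexeev}
Over every algebraically closed field, the F-conjecture fails for $\M_{0,n_0}$ for some $n_0$. One can take $n_0=17$ in characteristic $7$, and $n_0=2p+2$ in characteristic $p\geq 11$.
\end{theorem}

This leaves open the problem of describing the nef cones of the intermediate blow-ups. It belongs to a more general problem. Let $\Gamma$ be a finite set spanning $\PP^d$, and write $L_I$ for the span of $I\subset\Gamma$. Suppose that $d\geq q+1$ and that every subset of at most $2q$ points is linearly independent. Let
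\[
X_q(\Gamma)\longrightarrow\PP^d
\]
be obtained by blowing up the strict transforms of the $L_T$ with $1\leq |T|\leq q$, in order of increasing dimension. Its Picard group is freely generated by the hyperplane class $H$ and the exceptional divisors $E_T$. Which divisors on $X_q(\Gamma)$ are nef?

For $q=1$ and at most $2d$ points in linearly general position, the cone of curves is generated by lines, and the bound $2d$ is sharp; see Coskun, Lesieutre and Ottem \cite{CLO}. For larger $q$, Dumitrescu and Postinghel \cite{DP} proved positivity theorems for strict transforms of divisors on $X_1(\Gamma)$, and verified the F-conjecture for divisors of this kind. The multiplicities of such a divisor along the $L_T$ are determined by its degree and its multiplicities at the points. Our main result allows arbitrary multiplicities.

\begin{definition}
Let $q\geq1$. The set $\Gamma$ is \emph{$q$-sparse} if every linearly dependent subset $I\subset\Gamma$ satisfies
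\[
|I|\leq \frac{2q}{2q-1}\,\dim L_I .
\]
\end{definition}

For points in linearly general position, this only asks that $|\Gamma|\leq 2qd/(2q-1)$ or that $\Gamma$ be independent.

\begin{theorem}[Main Theorem]\label{T:Main}
Let $\Gamma$ be a $q$-sparse set spanning $\PP^d$, with $d\geq q+1$. Let
\[
D=m_\emptyset H-\sum_{1\leq|T|\leq q}m_TE_T,
\]
and put $m_T=0$ for $|T|>q$. Then $D$ is nef on $X_q(\Gamma)$ if and only if
\begin{equation}\label{E:Super}
m_T+m_{T\cup\{i,j\}}\geq m_{T\cup\{i\}}+m_{T\cup\{j\}}
\end{equation}
for all $|T|\leq q$ and all distinct $i,j\in\Gamma\setminus T$. It is ample if and only if all these inequalities are strict.
\end{theorem}

For each $q$, the theorem becomes false if $2q/(2q-1)$ is replaced by any larger constant (Proposition \ref{P:Sharp}).

Our applications concern Hassett's spaces of weighted pointed rational curves \cite{Has}, for the weights
\[
\A^k_{n}=(\underbrace{1/k,\dots,1/k}_n),\qquad \A^k_{n,1}=(\underbrace{1/k,\dots,1/k}_n,1).
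\]
We always assume that $k\geq2$ and that the weights sum to more than $2$. The spaces $\M_{0,\A^k_{n,1}}$ are the stages of Kapranov's construction, with $q=n-k-1$. The spaces $\M_{0,\A^k_n}$ are the log canonical models of $(\M_{0,n},\alpha\Delta)$ for $\frac2{k+2}<\alpha\leq\frac2{k+1}$ \cite{FS,AS}. We say that \emph{the F-conjecture holds for $\M_{0,\A}$} if its cone of curves is generated by images of F-curves under the reduction morphism. Equivalently, every divisor with F-nef pull-back is nef. Cones of curves of particular Hassett spaces, such as GIT quotients of $(\PP^1)^n$, are studied in \cite{BM,Ric}.

\begin{theorem}\label{T:Hassett}
Over any algebraically closed field, the F-conjecture
\begin{itemize}
\item[(a)] holds for $\M_{0,\A^k_{n,1}}$ if $n\leq\frac43(k+1)$;
\item[(b)] holds for $\M_{0,\A^k_n}$ if $n\leq\frac{11}5k$;
\item[(c)] fails for both spaces if $n\geq 2n_0k$, with $n_0$ as in Theorem \ref{T:Alexeev}.
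\end{itemize}
\end{theorem}

So in both families the conjecture is true when the total weight is small and false when it is large, with bounds independent of the number of points. We do not determine what happens in between, and we do not claim that the constants in Theorem \ref{T:Hassett} are optimal. No symmetry is imposed on the divisors, and the part of the nef cone of $\M_{0,n}$ described by (b) has nearly full dimension.

\begin{corollary}\label{C:Face}
For $n\geq21$, the cone of F-nef divisors on $\M_{0,n}$, which has dimension $2^{n-1}-\binom n2-1$, has a face of codimension $O(1.992^n)$ consisting of nef divisors.
\end{corollary}

Let us indicate how Theorem \ref{T:Main} is proved. Take $m_\emptyset=1$ and set $\rho(T)=1-m_T$, so that \eqref{E:Super} says that $\rho$ is submodular. Curves in the exceptional divisors are handled by induction. Given any other curve, we look for hyperplanes which do not contain it and pass through many points of $\Gamma$. Suppose that the $a$-th hyperplane contains all points outside a set $J_a$. If there are weights $\lambda_a\geq0$ of sum $1$ with
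\[
\sum_a\lambda_a|J_a\cap T|\leq\rho(T)\qquad\text{for all }|T|\leq q,
\]
then $D$ is an effective combination of these hyperplanes and the $E_T$, and so is non-negative on the curve. Our Key Lemma says that such weights exist for \emph{any} $2q$ disjoint sets $J_a$. To prove it, we pass to the dual linear program and maximize a sum of squares, which forces the sets $T$ that occur to be either nested or far apart. Sparsity then provides $2q$ disjoint sets, unless the curve lies in a toric subvariety.

Several of the techniques have earlier sources. Induction on boundary strata is standard in work on the F-conjecture. For Theorem \ref{T:Hassett}(b) we combine it with weighted sums of squares of differences of sections, a method of Fedorchuk and Smyth \cite{FS}, in the form given in \cite{Fed}. Uncrossing is a standard tool in the theory of submodular functions \cite{Edm70}. Matroid partition theorems were used to construct unions of hyperplanes by Nagel and Trok \cite{NT}. The construction for Theorem \ref{T:Hassett}(c) is related to the distance functions of \cite{Ale2} and to the cutting argument of \cite{HHM}.

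The paper is organized as follows. Section \ref{S:Prelim} translates divisor classes into set functions. Section \ref{S:Positivity} contains the Key Lemma and the proof of Theorem \ref{T:Main}. Section \ref{S:Hassett} treats the Hassett spaces.

\section{Preliminaries on divisor classes}\label{S:Prelim}

The ground field $\Bbbk$ is algebraically closed, of arbitrary characteristic. Divisor classes have real coefficients. We often write $AB$ for a disjoint union $A\cup B$, and $Ai$ for $A\cup\{i\}$. For numbers $w_i$ we put $w(S)=\sum_{i\in S}w_i$. A set function $\rho$ is \emph{submodular} if
\[
\rho(A)+\rho(B)\geq\rho(A\cup B)+\rho(A\cap B)
\]
for all $A,B$. It suffices to check this for $A=Ti$ and $B=Tj$. A function is \emph{supermodular} if its negative is submodular.

\subsection{The varieties $X_q(\Gamma)$}
Put $\nu(I)=|I|-\dim L_I$. Then $I$ is dependent if and only if $\nu(I)\geq2$, and $q$-sparsity says that
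\begin{equation}\label{E:Sparse}
|I|\geq 2q\,\nu(I)\qquad\text{for all dependent }I\subset\Gamma.
\end{equation}
In particular, \emph{every subset of fewer than $4q$ points of a $q$-sparse set is independent.}

Assume that $\Gamma$ is $q$-sparse and $d\geq q+1$. Then $L_T\cap L_U=L_{T\cap U}$ for $|T|,|U|\leq q$, and $X=X_q(\Gamma)$ is a wonderful model of De Concini and Procesi \cite[\S\S3--4]{DCP}. It is smooth, and it is the closure of the graph of the product of the linear projections $\pi_U$ from $L_U$, for $|U|\leq q$. Here $\pi_\emptyset$ is the identity. The classes
\[
H_U:=\pi_U^*\mathcal O(1)=H-\sum_{\emptyset\neq T\subset U}E_T\qquad(|U|\leq q)
\]
form a basis of $N^1(X)$. We set $X_0(\Gamma)=\PP^d$.

We encode the divisor of Theorem \ref{T:Main} by the function $\rho(T)=m_\emptyset-m_T$ and denote it by $D_\rho$. This identifies $N^1(X)$ with the space of functions on subsets of $\Gamma$ which vanish at $\emptyset$ and are constant on sets of more than $q$ elements. The function of $H_U$ is
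\[
\rho_U(S)=\begin{cases}0&\text{if }S\subset U,\\ 1&\text{otherwise.}\end{cases}
\]
The inequalities \eqref{E:Super} say that $\rho$ is submodular. In that case $\rho$ is also non-decreasing: since $|\Gamma|\geq q+2$, we have $\rho(Ti)-\rho(T)\geq\rho(\Gamma)-\rho(\Gamma\setminus i)=0$.

For a non-empty independent set $I$, let $\Pi_I$ be the permutohedral toric variety. It is the closure of the graph of the projections of $L_I$ from all $L_U$ with $U\subsetneq I$. A function $\sigma$ on subsets of $I$ with $\sigma(\emptyset)=0$ is uniquely of the form $\sum_{U\subsetneq I}c_U\rho_U$, and we put $D_\sigma=\sum c_UH_U$ on $\Pi_I$. We use the standard fact that $D_\sigma$ is nef when $\sigma$ is submodular. It is then the toric divisor of the base polytope of $\sigma$ \cite{Edm70}.

\begin{lemma}[Restriction formulae]\label{L:Restrict}
Let $\Gamma$ be $q$-sparse, with $d\geq q+1$.
\begin{itemize}
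\item[(a)] Let $1\leq|T|\leq q$, and let $\Gamma^T$ be the projection of $\Gamma\setminus T$ from $L_T$. If $|T|<q$, then $\Gamma^T$ is $(q-|T|)$-sparse. We have
\[
E_T\simeq\Pi_T\times X_{q-|T|}(\Gamma^T),
\]
and $D_\rho|_{E_T}$ is the sum of the pull-backs of $D_{\rho|_T}$ and $D_{\rho^T}$, where $\rho^T(S)=\rho(ST)-\rho(T)$.
\item[(b)] Let $q<|I|\leq2q$. There is a morphism from $\Pi_I$ onto the strict transform of $L_I$ in $X$, and it pulls $D_\rho$ back to $D_{\rho|_I}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The projection is injective on $\Gamma\setminus T$, since any $q+2$ points are independent. For $I\subset\Gamma\setminus T$, the value of $\nu$ on the projection of $I$ is $\nu(IT)$. If this is at least $2$, then
\[
|I|\geq 2q\,\nu(IT)-|T|\geq2(q-|T|)\,\nu(IT),
\]
which proves sparsity. The product decomposition is \cite[\S4.3]{DCP}.

It is enough to check the restriction formula for the classes $H_U$. If $T\subset U$, then $\pi_U$ factors through $\pi_T$, so $H_U$ restricts to the class $H_{U\setminus T}$ of the second factor. In this case $\rho_U|_T=0$ and $\rho_U^T=\rho_{U\setminus T}$. If $T\not\subset U$, then $\pi_U$ is defined at the generic point of $L_T$ and induces the projection from $L_{T\cap U}$. So $H_U$ restricts to the class $H_{T\cap U}$ of the first factor. In this case $\rho_U|_T=\rho_{T\cap U}$ and $\rho_U^T=0$.

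(b) For $|U|\leq q$, the set $I\cup U$ has at most $3q$ elements and is therefore independent. Hence $\pi_U$ induces on $L_I$ the projection from $L_{I\cap U}$, where $I\cap U\neq I$. All these maps are morphisms on $\Pi_I$. Together they define $\Pi_I\to X$, and $H_U$ pulls back to $H_{I\cap U}$.
\end{proof}

\subsection{Moduli of pointed rational curves}
Let $Z$ be a set of at least four markings. We call a function $h$ on subsets of $Z$ \emph{symmetric} if $h(\emptyset)=0$ and $h(S)=h(Z\setminus S)$ for all $S$. Every divisor class on $\M_{0,Z}$ has the form
\[
D(h)=\sum h(S)\Delta_S-\sum_{i\in Z}h(i)\psi_i
\]
with $h$ symmetric, where the first sum runs over the boundary divisors \cite{Keel}. F-curves are indexed by partitions of $Z$ into four non-empty parts $A_1,\dots,A_4$. The degree of $D(h)$ on such a curve is
\begin{equation}\label{E:F}
h(A_1A_2)+h(A_1A_3)+h(A_2A_3)-\sum_{a=1}^4h(A_a).
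\end{equation}
This expression vanishes if one of the parts is empty.

More generally, a partition $P=(P_1,\dots,P_\ell)$ of $Z$ gives a map $\M_{0,\ell}\to\M_{0,Z}$ by attaching fixed tails. It pulls $D(h)$ back to $D(h_P)$, where $h_P$ is the restriction of $h$ to unions of parts. A closed boundary stratum is a product of spaces $\M_{0,\ell}$, and $D(h)$ restricts to the sum of the corresponding classes $D(h_P)$. For these formulae see \cite[\S2]{FM} and \cite{Fed}.

Let $\chi_{ij}(S)$ be $1$ if $S$ contains exactly one of $i,j$, and $0$ otherwise. Then $D(\chi_{ij})=0$. On a generically smooth 1-parameter family with sections $\sigma_i$, this relation says that $-(\sigma_i-\sigma_j)^2$ counts the nodes separating the two sections. It has two consequences that we need. Fix $z\in Z$, put $V=Z\setminus z$, and let $f(S)=\sum_{i\in S}h(i)-h(S)$ for $S\subset V$. Subtracting $\sum_{i\in V}h(i)\chi_{iz}$ from $h$ gives
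\begin{equation}\label{E:Rooted}
D(h)=f(V)\psi_z-\sum_{S\subsetneq V,\ |S|\geq2}f(S)\Delta_S .
\end{equation}
For distinct $i,j\in V$, the function $\chi_{iz}+\chi_{jz}-\chi_{ij}$ gives
\begin{equation}\label{E:Psi}
\psi_z=\sum_{\{i,j\}\subset S\subsetneq V}\Delta_S .
\end{equation}

Given weights $\A$ on $Z$, call a set \emph{light} if its total weight is at most $1$. The reduction morphism $\phi:\M_{0,Z}\to\M_{0,\A}$ is a birational morphism of smooth projective varieties. Its exceptional divisors are the $\Delta_S$ with $S$ light and $|S|\geq3$. It contracts every F-curve with three parts whose union is light \cite[\S4]{Has}.

\begin{lemma}[Normalization]\label{L:Normal}
\leavevmode
\begin{itemize}
\item[(a)] Every F-nef class can be written as $D(h)$ with $h$ symmetric and submodular, in such a way that the numbers $w_i=h(i)$ satisfy $h(\{i,j\})=w_i+w_j$ and
\[
|h(Si)-h(S)|\leq w_i\qquad(i\notin S).
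\]
If the class is pulled back from $\M_{0,\A}$, then $h(S)=w(S)$ for all light $S$.
\item[(b)] If $h$ is symmetric and $h(S)=\sum_{i\in S}h(i)$ for all light $S$, then $D(h)$ is pulled back from $\M_{0,\A}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Adding $\chi_{ij}$ to $h$ changes $h(i)+h(j)-h(\{i,j\})$ by $2$, and does not change this quantity for any other pair. So we can make it vanish for all pairs. For the partition $\{i\},\{j\},S,Z\setminus Sij$, the expression \eqref{E:F} then becomes
\[
h(Si)+h(Sj)-h(S)-h(Sij).
\]
Thus $h$ is submodular. It follows that $h(Si)-h(S)$ lies between $h(Z)-h(Z\setminus i)=-w_i$ and $h(i)-h(\emptyset)=w_i$. For a pull-back from $\M_{0,\A}$, the displayed expression vanishes whenever $Sij$ is light. The last claim follows by induction on the size of the light set.

(b) Write $D(h)-\phi^*\phi_*D(h)=\sum c_S\Delta_S$, summed over light sets with $|S|\geq3$. Suppose that $S$ is minimal with $c_S\neq0$, and divide $S$ into three non-empty parts. On the resulting F-curve, the left side has degree $0$ and the right side has degree $-c_S$. This is a contradiction.
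\end{proof}

\section{Positivity on curves in $X_q(\Gamma)$}\label{S:Positivity}

We begin with the combinatorial statement which selects the weights of the hyperplanes.

\begin{lemma}[Key Lemma]\label{L:Key}
Let $q\geq 1$, and let $\rho$ be a non-decreasing submodular function on the subsets of a finite set $\Gamma$, with $\rho(\emptyset)=0$ and $\rho(T)=1$ for $|T|>q$. Let $J_1,\dots,J_{2q}\subset\Gamma$ be pairwise disjoint. Then there are $\lambda_1,\dots,\lambda_{2q}\geq0$ of sum $1$ such that
\[
\sum_a\lambda_a|J_a\cap T|\leq\rho(T)\qquad\text{for all }|T|\leq q.
\]
\end{lemma}

\begin{proof}
By a \emph{weighting} we mean a family of numbers $\mu_T\geq0$, indexed by the sets with $1\leq|T|\leq q$. Its \emph{cost} is $\sum\mu_T\rho(T)$, and its \emph{degrees} are $z_i=\sum_{T\ni i}\mu_T$. Note that $\sum_T\mu_T|J_a\cap T|=z(J_a)$. By the minimax theorem, it suffices to prove that every weighting has cost at least
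\[
\beta:=\min_az(J_a).
\]
We may assume that $\beta>0$. We shall modify the weighting twice, keeping the number $\beta$ fixed and never increasing the cost.

First, moving weight from a set $T\ni i$ to $T\setminus i$ lowers $z_i$, preserves the other degrees, and does not increase the cost. (Weight on the empty set is discarded.) So we can replace each $z_i$ by $\min(z_i,\beta)$. We still have $z(J_a)\geq\beta$ for every $a$.

Second, consider all weightings with these degrees and no greater cost. They form a compact set, and we choose $\mu$ in it which maximizes
\[
G(\mu)=\sum_T\mu_T|T|^2 .
\]
Suppose that $T$ and $T'$ lie in the support of $\mu$ and that neither contains the other. We claim that $|T\cup T'|>q$. Otherwise, subtract a small $\epsilon>0$ from the weights of $T$ and $T'$, and add it to those of $T\cup T'$ and $T\cap T'$. The degrees are unchanged, and by submodularity the cost does not increase. But $G$ increases by $2\epsilon\,|T\setminus T'|\,|T'\setminus T|$, which is impossible. Hence
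\begin{equation}\label{E:Far}
|T\cup T'|>q\qquad\text{and}\qquad\rho(T)+\rho(T')\geq\rho(T\cup T')=1 .
\end{equation}

By the first inequality, each member of the support contains exactly one minimal member of the support. Divide the support into classes according to this minimal member. Sets in different classes are not nested, so they satisfy \eqref{E:Far}. The sets of one class have a common point, so each class has total weight at most $\beta$. On the other hand, since the $J_a$ are disjoint,
\[
M:=\sum_T\mu_T\geq\frac{z(\Gamma)}q\geq\frac1q\sum_az(J_a)\geq2\beta .
\]

Let $r$ be the least value of $\rho$ on the support. If $r\geq\frac12$, the cost is at least $M/2\geq\beta$. If $r<\frac12$, let $M_0\leq\beta$ be the weight of a class in which $r$ is attained. By \eqref{E:Far} we have $\rho\geq1-r$ on all other classes. So the cost is at least
\[
M_0r+(M-M_0)(1-r)=\frac M2+(M-2M_0)\Bigl(\frac12-r\Bigr)\geq\beta .\qedhere
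\]
\end{proof}

To produce the disjoint sets we use Edmonds' base packing theorem \cite{Edm65}. It states that a matroid $N$ on $\Gamma$ has $t$ pairwise disjoint bases if and only if
\[
|I|\geq t\,\bigl(\rk_N(\Gamma)-\rk_N(\Gamma\setminus I)\bigr)\qquad\text{for all }I\subset\Gamma.
\]

\begin{lemma}\label{L:Hyperplanes}
Let $\Gamma$ be a $q$-sparse set spanning $\PP^d$. Let $x\in\PP^d$ be a point which lies on no $L_I$ with $|I|<2q$. Then there are pairwise disjoint sets $J_1,\dots,J_{2q}\subset\Gamma$ such that each $L_{\Gamma\setminus J_a}$ is a hyperplane not containing $x$.
\end{lemma}

\begin{proof}
Regard $x$ as a line in $\Bbbk^{d+1}$. The images of the points of $\Gamma$ in $\Bbbk^{d+1}/x$ define a matroid, whose rank function we denote by $r$. We have $r(I)=\dim L_I$ if $x\in L_I$, and $r(I)=\dim L_I+1$ otherwise. A basis of this matroid spans a hyperplane not containing $x$. So we need $2q$ disjoint bases of the dual matroid $N$.

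For the dual matroid, $\rk_N(\Gamma)-\rk_N(\Gamma\setminus I)=|I|-r(I)$. We must therefore check that
\[
|I|\geq2q\,\bigl(|I|-r(I)\bigr)\qquad\text{for all }I\subset\Gamma.
\]
If $I$ is dependent, this follows from \eqref{E:Sparse}, because $|I|-r(I)\leq\nu(I)$. If $I$ is independent and $x\notin L_I$, the right side is zero. If $I$ is independent and $x\in L_I$, the right side is $2q$, and $|I|\geq2q$ by hypothesis.
\end{proof}

\begin{proposition}\label{P:Interior}
Let $\Gamma$ be as in Theorem \ref{T:Main}, and let $D_\rho$ be a divisor on $X_q(\Gamma)$ with $\rho$ submodular. Then $D_\rho\cdot C\geq0$ for every irreducible curve $C$ contained in no $E_T$.
\end{proposition}

\begin{proof}
The image $C_0\subset\PP^d$ of $C$ is a curve which lies in no $L_T$ with $|T|\leq q$. Suppose first that $C_0\subset L_I$ for some $|I|<2q$. By Lemma \ref{L:Restrict}(b), $C$ is the image of a curve in $\Pi_I$, and $D_\rho$ pulls back to the nef class $D_{\rho|_I}$.

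Otherwise, Lemma \ref{L:Hyperplanes} applies to a general point of $C_0$ and gives sets $J_1,\dots,J_{2q}$. The hyperplane $L_{\Gamma\setminus J_a}$ contains $L_T$ whenever $T\cap J_a=\emptyset$. Hence the class
\[
\Lambda_a=H-\sum_{T\cap J_a=\emptyset}E_T
\]
is represented by an effective divisor supported on the preimage of this hyperplane. Since the hyperplane does not contain $C_0$, we have $\Lambda_a\cdot C\geq0$.

As $\rho$ is non-decreasing, either $\rho=0$ or we may rescale so that $\rho(\Gamma)=1$. With $\lambda_a$ as in Lemma \ref{L:Key}, we have
\[
D_\rho=\sum_a\lambda_a\Lambda_a+\sum_{1\leq|T|\leq q}\Bigl(\rho(T)-\sum_{a:\,J_a\cap T\neq\emptyset}\lambda_a\Bigr)E_T .
\]
All coefficients are non-negative, and $E_T\cdot C\geq0$ for all $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Suppose that $\rho$ is submodular. We prove that $D_\rho$ is nef by induction on $q$, starting from the trivial case $q=0$. The functions $\rho|_T$ and $\rho^T$ are submodular, and the hypothesis $d\geq q+1$ is preserved by projection from $L_T$. By Lemma \ref{L:Restrict}(a) and induction, $D_\rho$ is nef on every $E_T$. All other curves are covered by Proposition \ref{P:Interior}.

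Conversely, suppose that $D_\rho$ is nef, and let $I=\{i,j\}$. Lemma \ref{L:Restrict} shows that $D_{\rho|_I}$ is nef on $\Pi_I\simeq\PP^1$; use part (a) if $q\geq2$ and part (b) if $q=1$. Its degree is $\rho(i)+\rho(j)-\rho(I)$, which gives \eqref{E:Super} for $T=\emptyset$. For $1\leq|T|<q$, apply this to the nef divisor $D_{\rho^T}$. For $|T|=q$, the inequality reads $m_T\geq0$. It holds because $D_{\rho^T}$ is $m_T$ times the hyperplane class of $\PP^{d-q}$.

The statement on ampleness now follows from Kleiman's criterion.
\end{proof}

We finish this section by showing that the density hypothesis cannot be relaxed.

\begin{proposition}\label{P:Sharp}
Let $q\geq1$ and $\eta>2q/(2q-1)$. There is a set $\Gamma$ spanning some $\PP^d$, $d\geq q+1$, with the following properties. Any $2q$ of its points are independent, every dependent subset satisfies $|I|\leq\eta\dim L_I$, and $X_q(\Gamma)$ carries a divisor which satisfies \eqref{E:Super} but is not nef.
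\end{proposition}

\begin{proof}
Let $u\geq2$. Choose vectors representing $2u+1$ distinct points on a rational normal curve in $\PP^u$, and let $K\subset\Bbbk^{2u+1}$ be the space of linear relations among them. Take an index set $\Gamma$ divided into blocks $T_1,\dots,T_{2u+1}$ of size $q$. Embed $K$ in $\Bbbk^\Gamma$ as vectors constant on blocks, and identify $\Gamma$ with the images of the coordinate vectors in $\PP(\Bbbk^\Gamma/K)$. This space has dimension $(2u+1)q-u-1\geq q+1$.

If $I$ contains exactly $j$ full blocks, the relations supported on $I$ form a space of dimension $\max(0,j-u-1)$. So a dependent set has $j\geq u+2$, and
\[
1-\frac{\dim L_I}{|I|}=\frac{\nu(I)}{|I|}\leq\frac{j-u}{jq}\leq\frac{u+1}{(2u+1)q}.
\]
The right side tends to $1/(2q)$. This gives the first two properties for large $u$.

Let $\rho(T)$ be the minimum of $2$ and the number of blocks met by $T$. This function is submodular and equals $2$ for $|T|>q$. Its divisor is
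\[
D_\rho=2H-\sum_{j=1}^{2u+1}\ \sum_{\emptyset\neq T\subset T_j}E_T .
\]
The sum of the coordinate vectors of $T_j$ defines a point $z_j\in L_{T_j}$. The space of relations among these sums is $K$, so the $z_j$ lie on a rational normal curve of degree $u$. This curve lies in no $L_T$ with $|T|\leq q$, because $z_j\in L_T$ forces $T=T_j$. Its strict transform meets each of the $2u+1$ effective divisors $\sum_{\emptyset\neq T\subset T_j}E_T$. So $D_\rho$ has degree at most $2u-(2u+1)<0$ on it.
\end{proof}

\section{Nef divisors on Hassett spaces}\label{S:Hassett}

\subsection{Kapranov's construction}
Let $V$ index $|V|$ linearly general points of $\PP^{|V|-2}$. Kapranov's construction of $\M_{0,V\cup\{z\}}$ blows up the $L_T$ with $1\leq|T|\leq|V|-3$, in order of increasing dimension. The hyperplane class becomes $\psi_z$, and the exceptional divisor over $L_T$ becomes $\Delta_{V\setminus T}$; see \cite{Kap} and \cite[\S6]{Has}. No center lies in an earlier exceptional divisor, so $\Delta_{V\setminus T}$ is also the total transform of $E_T$.

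\begin{proposition}\label{P:Kapranov}
Let $k\geq2$ and $3\leq|V|\leq\frac43(k+1)$. Let $f$ be a supermodular function on subsets of $V$ which vanishes on sets of at most $k$ elements. Then
\[
f(V)\psi_z-\sum_{S\subsetneq V,\ |S|\geq2}f(S)\Delta_S
\]
is nef on $\M_{0,V\cup\{z\}}$.
\end{proposition}

\begin{proof}
Supermodularity gives $f\geq0$. If $|V|\leq k+1$, the class is a non-negative multiple of the nef class $\psi_z$. Otherwise put $q=|V|-k-1\geq1$. Then $|V|-2\geq q+1$ and $|V|\geq4q$. The only dependent subset of the Kapranov points is the whole set, and it has $\nu=2$. So the points are $q$-sparse. Our class is the pull-back of the divisor on $X_q(V)$ with $m_T=f(V\setminus T)$, which is nef by Theorem \ref{T:Main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Hassett}(a)]
Write an F-nef pull-back from $\M_{0,\A^k_{n,1}}$ as in Lemma \ref{L:Normal}(a), and let $z$ be the marking of weight $1$. The function $f=w-h$ in \eqref{E:Rooted} satisfies the hypotheses of Proposition \ref{P:Kapranov}.
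\end{proof}

\subsection{The log canonical models}
Let $n=2k+\delta$ with $1\leq\delta\leq k/5$, and let $Z$ be the set of $n$ markings. Fix an F-nef class $D(h)$ pulled back from $\M_{0,\A^k_n}$, normalized as in Lemma \ref{L:Normal}(a). Put $W=w(Z)$. The value $h(S)$ is determined by $w$ unless both $S$ and its complement have more than $k$ elements. For the remaining sets we have a lower bound.

\begin{lemma}\label{L:Middle}
If $k<|S|<n-k$, then $h(S)\geq\frac25W$.
\end{lemma}

\begin{proof}
Write $|S|=k+x$, and let $Y$ consist of $x$ elements of $S$ with the smallest values of $w$. Then
\[
h(S)\geq h(S\setminus Y)-w(Y)=w(S)-2w(Y)\geq\frac{k-x}{k+x}\,w(S).
\]
Put $\varphi(x)=(k+x)/(k-x)$, a convex function on $[0,\delta]$. Applying the same estimate to the complement of $S$, we obtain
\[
W\leq\bigl(\varphi(x)+\varphi(\delta-x)\bigr)h(S)\leq\bigl(\varphi(0)+\varphi(\delta)\bigr)h(S)\leq\tfrac52\,h(S).\qedhere
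\]
\end{proof}

\begin{proposition}\label{P:Families}
Let $P=(P_1,\dots,P_\ell)$ be a partition of $Z$ with $\ell\geq4$. Then $D(h_P)\cdot B\geq0$ for every irreducible curve $B\subset\M_{0,\ell}$ which meets $M_{0,\ell}$.
\end{proposition}

\begin{proof}
We distinguish three cases.

\smallskip
\emph{Case 1: Some part, say $P_1$, satisfies $n-|P_1|\leq\frac43(k+1)$.} Let $V=Z\setminus P_1$, and let $P'$ be the partition consisting of $P_1$ and the elements of $V$. By \eqref{E:Rooted} and Proposition \ref{P:Kapranov}, $D(h_{P'})$ is nef. So is its pull-back $D(h_P)$.

\smallskip
Since $k+\delta\leq\frac43k$, Case 1 applies whenever some part has at least $k$ elements. From now on we assume that it does not apply. Thus $h(P_a)=w(P_a)$ for every $a$. We number the parts so that $w(P_1)\geq w(P_2)\geq\cdots$. If $W=0$ then $h=0$, so we assume $W>0$.

\smallskip
\emph{Case 2: $w(P_1)\leq\frac25W$.} Divide a circle of length $W$ into half-open arcs of lengths $w(P_a)$. For any $t$, the points $t$ and $t+\frac25W$ lie on different arcs. Let $c_{ab}$ be half the measure of the set of $t$ for which one of these points lies on the $a$-th arc and the other on the $b$-th. Put $c=\sum_{a<b}c_{ab}\chi_{ab}$, regarded as a function on unions of parts.

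By construction $c(P_a)=w(P_a)$, and so $c(S)\leq w(S)$ for every union $S$. Translation by $\frac25W$ has orbits of size five, and a subset of a five-cycle separates the ends of at most four of its edges. Hence $c(S)\leq\frac12\cdot\frac45W=\frac25W$ as well. By Lemma \ref{L:Middle} and symmetry, $c\leq h_P$, with equality on single parts. Therefore
\[
D(h_P)=D(h_P-c)
\]
is an effective combination of boundary divisors, and it is non-negative on $B$.

\smallskip
\emph{Case 3: $w(P_1)>\frac25W$.} Put $V=Z\setminus P_1$ and $U=w(V)$. On subsets of $V$ define
\[
f=w-h,\qquad\rho(T)=f(V)-f(V\setminus T).
\]
By Lemma \ref{L:Normal}(a), $f$ is non-decreasing and supermodular. So $\rho$ is non-decreasing and submodular. Since $w(P_1)>\frac23U$, we have
\begin{equation}\label{E:Third}
0\leq f(V)=U-w(P_1)<\tfrac13U .
\end{equation}
We claim that
\begin{equation}\label{E:Lower}
\rho(T)\geq\min\bigl\{f(V),\tfrac23w(T)\bigr\}\qquad\text{for all }T\subset V.
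\end{equation}
Put $\gamma=k-|P_1|$, so that $|V|=k+\delta+\gamma$. As Case 1 does not apply, $3(\delta+\gamma)>k\geq5\delta$. In particular $\delta+\gamma\leq3\gamma$. If $|T|\geq\delta+\gamma$, then $V\setminus T$ is light and $\rho(T)=f(V)$. If $|T|\leq\gamma$, then $P_1T$ is light and
\[
\rho(T)=w(T)-w(P_1)+h(P_1T)=2w(T).
\]
Any other $T$ contains a subset of $\gamma$ elements carrying at least a third of $w(T)$. Monotonicity of $\rho$ now proves \eqref{E:Lower}.

Next we find numbers $y_{ab}\geq0$, for $2\leq a<b\leq\ell$, of sum $f(V)$, such that every union of parts $T\subset V$ satisfies
\begin{equation}\label{E:Touch}
\tau(T):=\sum_{P_a\subset T\text{ or }P_b\subset T}y_{ab}\ \leq\ \rho(T).
\end{equation}

Suppose that $w(P_2)\leq U/2$. Divide a circle of length $U$ into half-open arcs of lengths $w(P_2),\dots,w(P_\ell)$. Antipodal points lie on different arcs. Let $y_{ab}$ be $f(V)$ times the probability that a random antipodal pair meets the $a$-th and the $b$-th arc. Then $\tau(T)\leq f(V)\min\{1,2w(T)/U\}$, and \eqref{E:Touch} follows from \eqref{E:Third} and \eqref{E:Lower}.

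Suppose that $w(P_2)>U/2$. Then $\rho(P_2)=f(V)$, again by \eqref{E:Third} and \eqref{E:Lower}. Put
\[
y_{2b}=\rho(P_3\cdots P_b)-\rho(P_3\cdots P_{b-1})\qquad(3\leq b\leq\ell),
\]
and let all other $y_{ab}$ be zero. The sum is $\rho(V\setminus P_2)=f(V)$, since $P_2$ is light. If $P_2\subset T$, both sides of \eqref{E:Touch} equal $f(V)$. If not, submodularity gives
\[
y_{2b}\leq\rho(T\cap P_3\cdots P_b)-\rho(T\cap P_3\cdots P_{b-1})\qquad\text{for }P_b\subset T,
\]
and summing over $b$ gives \eqref{E:Touch}.

Finally, apply \eqref{E:Rooted} to $h_P$, with $P_1$ in the role of $z$. Expand the term $f(V)\psi_z=\sum y_{ab}\psi_z$ by using \eqref{E:Psi} for each pair $a,b$. This gives
\[
D(h_P)=\sum_S\bigl(\rho(V\setminus S)-\tau(V\setminus S)\bigr)\Delta_S ,
\]
summed over the unions $S\subsetneq V$ of at least two parts. By \eqref{E:Touch} this is an effective combination of boundary divisors.
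\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Hassett}(b)]
An irreducible curve in $\M_{0,n}$ meets the interior of the smallest closed stratum containing it. This stratum is a product of spaces $\M_{0,\ell}$, and the image of the curve in each factor is a point or a curve meeting the interior. The degree of $D(h)$ is the sum of the degrees of the classes $D(h_P)$ on the push-forwards to the factors. It is non-negative by Proposition \ref{P:Families}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Face}]
Take $k=\lceil5n/11\rceil$, so that $2k<n$ for $n\geq21$. Consider the face of the F-nef cone on which all F-curves with three parts of total size at most $k$ have degree zero. By the proof of Lemma \ref{L:Normal}, it consists of the F-nef pull-backs from $\M_{0,\A^k_n}$. By Theorem \ref{T:Hassett}(b), it is the pull-back of the nef cone of that space. Its codimension is therefore the number $\sum_{j=3}^k\binom nj$ of exceptional divisors. By Hoeffding's inequality this is $O(2^ne^{-n/242})$, and $2e^{-1/242}<1.992$.
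\end{proof}

\subsection{Large total weight}
To move a counterexample from $\M_{0,n_0}$ to a Hassett space, we need an operation which preserves the F-inequalities. Call a set function \emph{admissible} if it is symmetric and submodular, and if \eqref{E:F} is non-negative for every partition into four, possibly empty, parts. An admissible function is non-negative, since $2h(S)=h(S)+h(Z\setminus S)\geq h(Z)+h(\emptyset)$.

\begin{lemma}\label{L:Minimize}
If $h$ is admissible on $Z\cup\{i\}$, then $h'(S)=\min\{h(S),h(Si)\}$ is admissible on $Z$.
\end{lemma}

\begin{proof}
Symmetry is clear. Submodularity follows by applying that of $h$ to the two sets which attain the minima.

Let $A,B,C,D$ be a partition of $Z$. For each of the splits $AB|CD$, $AC|BD$, $AD|BC$, choose a side such that adding $i$ to it attains the minimum. The three chosen sides either have a part in common or all miss one part.

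In the first case, put $i$ into the common part. The F-inequality for $h$ then gives the one for $h'$. In the second case we may assume that the chosen sides are $AB$, $AC$, $BC$. The sum of the values of $h'$ on the three splits is then $h(CD)+h(BD)+h(AD)$. The F-inequalities of $h$ for the partitions $(A,B,D,Ci)$ and $(C,D,\{i\},AB)$ read
\begin{align*}
h(AB)+h(AD)+h(BD)&\geq h(A)+h(B)+h(D)+h(Ci),\\
h(CD)+h(Ci)+h(Di)&\geq h(C)+h(D)+h(i)+h(AB).
\end{align*}
Adding them and using $h(Di)\leq h(D)+h(i)$, we get
\[
h(AD)+h(BD)+h(CD)\geq h(A)+h(B)+h(C)+h(D).
\]
Since $h\geq h'$ on subsets of $Z$, this is sufficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Hassett}(c)]
By Theorem \ref{T:Alexeev} and Lemma \ref{L:Normal}(a), there is an admissible function $g$ on a set $Z_0$ of $n_0$ elements such that $D(g)$ is not nef. Let $Z$ be the set of markings of the Hassett space. Choose disjoint sets $G_i\subset Z$, for $i\in Z_0$, each consisting of $2k$ markings of weight $1/k$. For $Y\subset Z_0$ put $G_Y=\bigcup_{i\in Y}G_i$, and put $G=G_{Z_0}$.

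Fix $\lambda\geq\max g$. On the disjoint union of $Z_0$ and $Z$, consider the function
\[
R\longmapsto g(R\cap Z_0)+\lambda\sum_{i\in Z_0}\sum_{j\in G_i}\chi_{ij}(R).
\]
It is admissible, since each $\chi_{ij}$ is submodular and makes \eqref{E:F} vanish. Eliminating the elements of $Z_0$ one at a time by Lemma \ref{L:Minimize}, we obtain the admissible function
\[
h(S)=\min_{Y\subset Z_0}\bigl\{g(Y)+\lambda\,|(S\cap G)\mathbin{\triangle}G_Y|\bigr\}\qquad(S\subset Z),
\]
where $\triangle$ is the symmetric difference. Thus $D(h)$ is F-nef.

If $S$ is light, then $|G_i\setminus S|\geq|G_i\cap S|$ for all $i$. So the minimum is attained at $Y=\emptyset$, and $h(S)=\lambda|S\cap G|$. By Lemma \ref{L:Normal}(b), $D(h)$ is pulled back from the Hassett space.

If $S\cap G=G_Y$, then $h(S)=g(Y)$ by the choice of $\lambda$. Let $P$ be the partition formed by the $G_i$, with the markings outside $G$ added to one of them. Then $D(h_P)=D(g)$. This class is not nef, and so neither is $D(h)$.
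\end{proof}

\end{document}
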